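# Topological complexity of aspherical spaces: an exact formula, and the failure of the Bredon lower bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farber, Grant, Lupton and Oprea bounded the topological complexity TC(π) of a group above and below using Bredon cohomology. We replace these bounds by an equality: for every countable group, TC(π) is the height of a canonical class in twisted stable cohomotopy. The proof rests on a rigidity theorem, which shows that a finite aspherical complex with TC = cat is homotopy equivalent to a torus. We also show that ordinary cohomology cannot replace stable cohomotopy. There are closed aspherical $n$-manifolds with $\mathrm{TC}>2n-8\sqrt n$ for which the Bredon lower bound is less than $n+11\sqrt n$. This gap is asymptotically the largest possible.

## 1. Introduction

Let $\pi$ be a countable group, $X$ a countable $K(\pi,1)$ complex, and $G=\pi\times\pi$. The topological complexity $\mathrm{TC}(\pi)=\mathrm{TC}(X)$ is the least $k$ such that $X\times X$ is covered by $k+1$ open sets over each of which the free path fibration has a section [Fa]. Farber's problem asks for a description of this number in terms of $\pi$.

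The group $G$ acts on the set $\pi$ by $(a,b)x=axb^{-1}$. The *canonical class* $\mathfrak v\in H^1(G;I)$ of Costa and Farber [CF] is the class of the augmentation sequence
$$0\to I\to\mathbb Z\pi\to\mathbb Z\to0 .$$
The *height* of a class $x$ is $\mathrm{ht}(x)=\sup\{k:x^k\ne0\}$.

### Previous results

Let $\mathcal D$ be the family of subgroups of $G$ generated by the diagonal and the trivial subgroup. For finite $X$, Farber, Grant, Lupton and Oprea [FGLO] proved that $\mathrm{TC}(\pi)$ is the least $k$ for which $EG\to E_{\mathcal D}G$ deforms equivariantly into the $k$-skeleton. They obtained the bounds
$$\mathrm{ht}(\mathfrak v)\le \mathrm{TC}(\pi)\le\max\{3,\mathrm{cd}_{\mathcal D}G\}.\tag{1}$$
Their lower bound is stated as the top degree in which some comparison map from Bredon cohomology to $H^*(G;M)$ is nonzero. By their universality theorem, this degree is exactly $\mathrm{ht}(\mathfrak v)$. It dominates the zero-divisor cup-length with arbitrary local coefficients, because every zero-divisor is the image of a multiple of $\mathfrak v$ under a coefficient homomorphism [FM].

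The following is also known.

* The results of [FGLO] extend to sequential complexity [FO], to subgroup inclusions [BCE], and to arbitrary groups and families [JK].
* The upper bound in (1) is not sharp. For the Klein bottle group, $\mathrm{TC}=4$ and $\mathrm{cd}_{\mathcal D}G=\infty$ [GLMP].
* The lower bound detects the maximal value. If $\mathrm{cd}\,G$ is finite and at least $3$, then $\mathrm{TC}(\pi)=\mathrm{cd}\,G$ exactly when $\mathrm{ht}(\mathfrak v)=\mathrm{cd}\,G$. See [CF], and [BCE, EM] for generalisations.
* The general bound $\mathrm{TC}(\pi)\ge\mathrm{cd}\,\pi$ has been improved under hypotheses on subgroups or centralisers [GLO2, FM, Dr, EFMO]. For finite $X$, $\mathrm{TC}(\pi)=1$ only when $\pi\cong\mathbb Z$ [GLO1].

To my knowledge, it was not known whether $\mathrm{TC}(\pi)=\mathrm{ht}(\mathfrak v)$ always holds, nor which groups satisfy $\mathrm{TC}(\pi)=\mathrm{cd}\,\pi$.

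### New results

For a pointed $G$-complex $T$, let $QT=\operatorname{colim}_j\Omega^j\Sigma^jT$, with trivial action on the suspension coordinates. Let
$$\omega(BG;T)=[EG,QT]_G$$
be the group of $G$-homotopy classes of $G$-maps. This is the stable cohomotopy of $BG$ twisted by $T$. Smash products give pairings
$$\omega(BG;T)\otimes\omega(BG;T')\to\omega(BG;T\wedge T').$$

Let $S\pi$ be the unreduced suspension of the $G$-set $\pi$, based at one pole. The constant map to the other pole defines the *stable canonical class* $\mathfrak e\in\omega(BG;S\pi)$.

**Theorem A.** *For every countable group $\pi$, we have $\mathrm{TC}(\pi)=\mathrm{ht}(\mathfrak e)$.*

Thus the unstable deformation problem of [FGLO] is always decided by the vanishing of a single element of an abelian group. The Freudenthal theorem handles all cases but one. The remaining case is settled by the next theorem, in which $\mathrm{hd}$ denotes homological dimension.

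**Theorem B.** *Suppose $\mathrm{hd}\,\pi=\mathrm{cd}\,\pi=n<\infty$, as is the case when $X$ is finite. If $\pi\not\cong\mathbb Z^n$, then $\mathfrak v^{n+1}\ne0$. Hence $\mathrm{TC}(\pi)=\mathrm{cd}\,\pi$ if and only if $\pi\cong\mathbb Z^n$.*

The Hurewicz image of $\mathfrak e$ is $\pm\mathfrak v$. Theorem A is false with $\mathfrak v$ in place of $\mathfrak e$.

**Theorem C.** *For each even $d\ge8$ there is a closed aspherical manifold $X$ of dimension $n=d^2+4d+5$ with*
$$\mathrm{ht}(\mathfrak v)\le d^2+15d+17<n+11\sqrt n,\qquad \mathrm{TC}(X)\ge2d^2>2n-8\sqrt n .$$
*In particular, $\mathrm{ht}(\mathfrak v)<\mathrm{TC}(X)$ when $d\ge18$.*

Every closed aspherical $n$-manifold satisfies $n\le\mathrm{ht}(\mathfrak v)\le\mathrm{TC}\le2n$. So the ratio $\mathrm{TC}/\mathrm{ht}(\mathfrak v)$ in Theorem C tends to $2$, which is the largest possible limit.

**Corollary D.** *Let $X$ be a finite aspherical complex with fundamental group $\pi$.*

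1. *$\mathrm{TC}(X)=2$ if and only if $\pi$ is $\mathbb Z^2$ or a non-abelian free group.*
2. *If $\mathrm{ht}(\mathfrak v)\le3$, then $\mathrm{TC}(X)=\mathrm{ht}(\mathfrak v)$. In all cases $\mathrm{TC}(X)\le\mathrm{cd}_{\mathcal D}G$.*
3. *$\mathrm{TC}(X\times S^m)=\mathrm{TC}(X)+1$ for odd $m$. In particular, $\mathrm{TC}(\pi\times\mathbb Z)=\mathrm{TC}(\pi)+1$.*

Part 1 shows that the examples with $\mathrm{TC}=2$ listed in the introduction of [FGLO] are the only ones with a finite classifying space. Part 2 removes the $3$ from (1).

## 2. Preliminaries

For a $G$-space $Y$, write $Y_{hG}=EG\times_GY$. Equivariant maps $EG\to Y$ correspond to sections of $Y_{hG}\to BG=X\times X$.

Let $J_k$ be the join of $k+1$ copies of the $G$-set $\pi$. It is a $k$-dimensional, $(k-1)$-connected $G$-complex, and
$$\mathrm{TC}(\pi)\le k\iff\text{there is a $G$-map }EG\to J_k.\tag{2}$$
For finite $X$ this is proved in [FGLO, §2]. Finiteness is not needed. The path fibration is fibre homotopy equivalent to the covering $\pi_{hG}\to BG$, and Schwarz's theorem [Sc] says that its genus is at most $k$ exactly when its $(k+1)$-fold fibrewise join has a section.

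The augmented chain complex of $J_k$ is, up to a shift, the $(k+1)$-fold tensor power of $\mathbb Z\pi\to\mathbb Z$. Hence there is an exact triangle
$$C_*(J_k)\longrightarrow\mathbb Z\xrightarrow{\ \pm\mathfrak v^{k+1}\ }I^{\otimes(k+1)}[k+1]\tag{3}$$
in the derived category of $\mathbb ZG$-modules. We use three standard facts. The first two follow directly from (3).

* **(V1)** Let $P_*$ be a free $\mathbb ZG$-resolution of $\mathbb Z$. Then $\mathfrak v^{k+1}=0$ if and only if there is an augmentation-preserving $G$-chain map $P_*\to C_*(J_k)$.
* **(V2)** If a free $G$-complex $Z$ has a $G$-map to $J_k$, then $\mathfrak v^{k+1}$ pulls back to zero on $Z/G$.
* **(V3)** For $k\ge2$, the class $\pm\mathfrak v^{k+1}$ is the primary obstruction to a $G$-map $EG\to J_k$ [Sc, CF].

The subgroup $1\times\pi$ acts freely on $J_k$. Over this subgroup, a chain map as in (V1) makes $P_*$ a homotopy retract of a free complex of length $k$, so $\mathrm{cd}\,\pi\le k$. Together with $\mathrm{TC}(X)\le\mathrm{cat}(X\times X)=\mathrm{cd}\,G$, this gives the known inequalities
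$$\mathrm{cd}\,\pi\le\mathrm{ht}(\mathfrak v)\le\mathrm{TC}(\pi)\le\mathrm{cd}\,G\le2\,\mathrm{cd}\,\pi.\tag{4}$$

Finally, countable groups satisfy $\mathrm{hd}\le\mathrm{cd}\le\mathrm{hd}+1$, and groups with a finite classifying space satisfy $\mathrm{hd}=\mathrm{cd}$ [Bi, Theorem 4.6].

## 3. Proof of Theorem B

Let $A\trianglelefteq\pi$ be the subgroup of elements whose conjugacy class is finite.

**Lemma 3.1.** *If $\mathfrak v^{n+1}=0$, then $H_n(A;M)\to H_n(\pi;M)$ is surjective for every left $\pi$-module $M$.*

*Proof.* Regard $G$-modules as $\pi$-bimodules by $axb=(a,b^{-1})x$. Let $C_j=\mathbb Z[\pi^{j+1}]$ be the homogeneous standard complex, with the diagonal left and right actions. Sending a simplex of $J_n$ to its ordered list of vertices gives a $G$-chain map $C_*(J_n)\to C_*$. By (V1), there is therefore an augmentation-preserving chain map of bimodules
$$f:P_*\to C_*\qquad\text{with } f_{n+1}=0.$$

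Both complexes are free resolutions of $\mathbb Z$ as right $\pi$-modules. So both $P_*\otimes_\pi M$ and $C_*\otimes_\pi M$ compute $H_*(\pi;M)$, and $\bar f=f\otimes1$ induces an isomorphism on homology. The map $\bar f$ commutes with the remaining left action of $\pi$.

Let $z\in P_n\otimes_\pi M$ be a cycle and let $a\in\pi$. Left multiplication by $a$ is an augmentation-preserving self-map of the right resolution $P_*$, so it is chain homotopic to the identity. Thus $az-z=\partial y$ for some $y$ of degree $n+1$. It follows that
$$a\bar f(z)-\bar f(z)=\partial\bar f(y)=0.$$
Hence every class in $H_n(\pi;M)$ is represented by a *left-invariant* cycle in $C_n\otimes_\pi M$.

Now
$$C_n\otimes_\pi M=\bigoplus_{(g_1,\dots,g_n)\in\pi^n}(1,g_1,\dots,g_n)\otimes M,$$
and the left action is
$$a\cdot\big((1,g_1,\dots,g_n)\otimes m\big)=(1,ag_1a^{-1},\dots,ag_na^{-1})\otimes am .$$
The support of an invariant element is a finite, conjugation-invariant subset of $\pi^n$, so it lies in $A^n$. The summands indexed by tuples in $A$ form the standard complex computing $H_*(A;M)$. Every invariant cycle therefore comes from that subcomplex. ∎

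*Proof of Theorem B.* Suppose $\mathfrak v^{n+1}=0$. We must show that $\pi\cong\mathbb Z^n$.

Since $\mathrm{cd}\,\pi<\infty$, the group $\pi$ is torsion-free. A finitely generated subgroup of $A$ has centre of finite index, so its commutator subgroup is finite by Schur's theorem, hence trivial. Thus $A$ is torsion-free abelian.

Since $\mathrm{hd}\,\pi=n$, some $H_n(\pi;M)$ is nonzero. By Lemma 3.1, $H_n(A;M)\neq0$. Homology commutes with directed unions, so $A$ has rank at least $n$. Its rank is at most $\mathrm{cd}\,\pi=n$. Choose $n$ independent elements of $A$. Their finitely many conjugates generate a normal subgroup $A_0\cong\mathbb Z^n$ of $\pi$.

Since $\mathrm{cd}\,\pi=n$, there is a free $\pi$-module $M_0$ with $H^n(\pi;M_0)\ne0$ [Br, VIII.2.3]. By Poincaré duality for $A_0$, we have $H^j(A_0;M_0)=0$ for $j\ne n$. Moreover, $H^n(A_0;M_0)$ is $(M_0)_{A_0}$ twisted by a sign character, so it is a free $\pi/A_0$-module. The Hochschild–Serre spectral sequence gives
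$$0\ne H^n(\pi;M_0)=H^n(A_0;M_0)^{\pi/A_0}.$$
A free module over an infinite group has no nonzero invariants. So $\pi/A_0$ is finite.

By Bieberbach's theorem, $\pi$ is the fundamental group of a closed flat $n$-manifold. Let $\mathbb Z^w$ be its orientation module. The map $H_n(A;\mathbb Z^w)\to H_n(\pi;\mathbb Z^w)$ is multiplication by $[\pi:A]$ on $\mathbb Z$. It is surjective by Lemma 3.1. Hence $\pi=A$, and $\pi\cong\mathbb Z^n$.

The last assertion of the theorem follows from (4) and the known value $\mathrm{TC}(\mathbb Z^n)=n$ [Fa]. ∎

## 4. Proofs of Theorem A and Corollary D

For a countable $G$-complex $F$, let $SF=CF/F$ be its unreduced suspension. The constant map to the cone point defines an Euler class $e(F)\in\omega(BG;SF)$. The standard homeomorphism $C(F*F')\cong CF\times CF'$ gives $S(F*F')\cong SF\wedge SF'$, compatibly with cone points. Consequently
$$e(J_k)=\mathfrak e^{k+1}.$$

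On reduced chains, the inclusion of the poles $S^0\to SJ_k$ is the second arrow of (3). So the Hurewicz map sends $\mathfrak e^{k+1}$ to $\pm\mathfrak v^{k+1}$, and $\mathrm{ht}(\mathfrak v)\le\mathrm{ht}(\mathfrak e)$.

The next lemma is the classical Euler class criterion of fibrewise homotopy theory; compare [CJ, KW].

**Lemma 4.1.** *If there is a $G$-map $EG\to F$, then $e(F)=0$. The converse holds if $F$ is $(k-1)$-connected, $k\ge2$, and $\mathrm{cd}\,G\le2k-1$.*

*Proof.* Let $\Pi$ be the $G$-space of paths in $Q(SF)$ from the base point to the cone point. By definition, $e(F)=0$ exactly when there is a $G$-map $EG\to\Pi$. Sending a point of $F$ to its meridian defines a $G$-map $j:F\to\Pi$. This proves the first assertion.

Now forget the action and collapse one meridian. This identifies $j$, up to weak equivalence, with the stabilisation map $F\to\Omega Q\Sigma F\simeq QF$. By the Freudenthal theorem, this map is $(2k-1)$-connected. So the homotopy fibre of $F_{hG}\to\Pi_{hG}$ is $(2k-2)$-connected, and in particular simply connected.

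The obstructions to lifting a section $BG\to\Pi_{hG}$ to $F_{hG}$, up to homotopy, lie in cohomology groups of $G$ with local coefficients in degrees at least $2k$. These groups vanish. A lift is a homotopy section of the bundle $F_{hG}\to BG$, and it can be deformed to a section. ∎

*Proof of Theorem A.* By (2), (4) and the first part of Lemma 4.1,
$$\mathrm{cd}\,\pi\le\mathrm{ht}(\mathfrak v)\le\mathrm{ht}(\mathfrak e)\le\mathrm{TC}(\pi)\le2\,\mathrm{cd}\,\pi.$$
This settles the cases $\mathrm{cd}\,\pi=0$ and $\mathrm{cd}\,\pi=\infty$. Otherwise put $n=\mathrm{cd}\,\pi$ and $k=\mathrm{ht}(\mathfrak e)$. Then $k\ge n\ge1$ and $e(J_k)=0$. We show that $\mathrm{TC}(\pi)\le k$.

*Case 1: $k\ge n+1$.* Then $k\ge2$ and $\mathrm{cd}\,G\le2n\le2k-1$. Apply Lemma 4.1 and (2).

*Case 2: $k=n>\mathrm{hd}\,\pi$.* The group $\pi$ contains $\mathbb Z$, so $\mathrm{hd}\,\pi\ge1$ and $k\ge2$. Since $G$ is countable,
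$$\mathrm{cd}\,G\le\mathrm{hd}\,G+1\le2\,\mathrm{hd}\,\pi+1\le2k-1.$$
Again apply Lemma 4.1 and (2).

*Case 3: $k=n=\mathrm{hd}\,\pi$.* Then $\mathfrak v^{n+1}=0$. By Theorem B, $\pi\cong\mathbb Z^n$, so $\mathrm{TC}(\pi)=n=k$. ∎

*Proof of Corollary D.* Put $n=\mathrm{cd}\,\pi$ and $h=\mathrm{ht}(\mathfrak v)$. If $\pi$ is abelian, then $\pi\cong\mathbb Z^n$ and $\mathrm{TC}(X)=h=n$. Otherwise Theorem B gives
$$n+1\le h\le\mathrm{TC}(X)\le2n.\tag{5}$$

(1) By (5), a non-abelian $\pi$ has $\mathrm{TC}=2$ exactly when $n=1$. By the Stallings–Swan theorem, this holds exactly when $\pi$ is free.

(2) If $\pi$ is non-abelian and $h\le3$, then (5) forces $(n,h)=(1,2)$ or $(2,3)$. In both cases $h\ge2$ and $\mathrm{cd}\,G\le h+1$. So the only obstruction to a $G$-map $EG\to J_h$ is the primary one, which vanishes by (V3). Thus $\mathrm{TC}(X)=h$.

By [FGLO], all powers of $\mathfrak v$ lift to Bredon cohomology, so $h\le\mathrm{cd}_{\mathcal D}G$. This proves $\mathrm{TC}(X)\le\mathrm{cd}_{\mathcal D}G$ when $\mathrm{cd}_{\mathcal D}G\le2$. The other cases are covered by (1).

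(3) We follow the usual argument for stable versions of LS-category; compare [Ru]. Put $k=\mathrm{TC}(X)$. The product inequality and $\mathrm{TC}(S^m)=1$ give $\mathrm{TC}(X\times S^m)\le k+1$ [Fa].

Suppose $\mathrm{TC}(X\times S^m)\le k$. Fixing the second sphere coordinate, we obtain a cover of $BG\times S^m$ by $k+1$ open sets. Over each of them, the covering $\pi_{hG}$ has a section and the projection to $S^m$ is null-homotopic.

Let $\sigma$ be the stable cohomotopy class of that projection. Both $\mathfrak e$ and $\sigma$ vanish on each of the $k+1$ sets, so $\mathfrak e^k\sigma=0$ by the relative product argument. On the other hand, by the suspension isomorphism, multiplication by $\sigma$ is a split injection
$$\omega(BG;T)\to\omega(BG\times S^m;T\wedge S^m),$$
where the target is defined by sections of the pulled-back bundle. Hence $\mathfrak e^k=0$, contradicting Theorem A. ∎

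## 5. Proof of Theorem C

Let $\mu_4\subset\mathbb C^\times$ be the group of fourth roots of unity. We use the fact that multiples of the sign representation of $\mu_4$ can have zero Euler class in cohomology and nonzero Euler class in K-theory. This phenomenon is familiar from work on the level of real projective spaces; see [St]. We transfer it to topological complexity by means of a torus bundle.

Throughout, $K^0$ is representable complex K-theory and $d\ge8$ is even.

### 5.1 Construction

We need three published results.

* **Lens spaces** [At, §2.7]. Let $L=S^{2d+1}/\mu_4$, and let $\lambda$ be the line bundle associated with the standard character. Then $K^0(L)=\mathbb Z[\lambda]/(\lambda^4-1,(1-\lambda)^{d+1})$.
* **The finite Kan–Thurston theorem** [Ma, Le]. A finite connected simplicial complex of dimension $r\ge3$ receives a homology isomorphism from a finite aspherical polyhedron of dimension $r$.
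* **The reflection group trick** [Da, §11.1]. A finite aspherical polyhedron of dimension $r$ is a retract of a closed aspherical PL manifold of dimension $2r+1$. The trick is applied to a regular neighbourhood in $\mathbb R^{2r+1}$.

The substitution $\lambda\mapsto i$ defines a ring map $K^0(L)\to\mathbb Z[i]/(1-i)^{d+1}$. It sends $(1-\lambda^2)^{d/2}$ to $2^{d/2}$, which is a unit times $(1-i)^d$. Hence $(1-\lambda^2)^{d/2}\ne0$.

A homology isomorphism of finite complexes induces an isomorphism on K-theory. So the other two results give a closed aspherical manifold $B$ of dimension $4d+3$ and a map $B\to L$ that is injective on $K^0$.

Let $\beta=\pi_1B$, let $\varphi:\beta\to\mu_4$ be the induced homomorphism, and put $\chi=\varphi^2:\beta\to\{\pm1\}$. Let $\xi$ be the real line bundle over $B$ associated with $\chi$. Then $\xi^{\oplus d}$ underlies the pullback of the complex bundle $(\lambda^2)^{\oplus d/2}$. Its K-theory Euler class $\alpha$ is the pullback of $(1-\lambda^2)^{d/2}$. Therefore
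$$\alpha\ne0\text{ in }K^0(B),\quad\text{and $\alpha$ pulls back to zero on the sphere bundle of }\xi^{\oplus d}.\tag{6}$$

Let $N$ be the closed orientable surface of genus $d/2$. Choose an epimorphism $\psi:\pi_1N\to\{\pm1\}^d$. Define
$$\Lambda=\beta\times\pi_1N,\qquad \rho:\Lambda\to\{\pm1\}^d,\qquad\rho(b,s)=\chi(b)\psi(s),$$
where $\chi(b)$ multiplies every coordinate. The homomorphism $\rho$ is surjective.

Let $V=V_1\oplus\dots\oplus V_d$ with each $V_i=\mathbb Z^d$. The group $\{\pm1\}^d$ acts on $V$, with the $i$-th sign multiplying $V_i$. Put
$$\pi=V\rtimes_\rho\Lambda,\qquad U=\widetilde B\times\widetilde N,\qquad X=(V_{\mathbb R}\times U)/\pi,$$
where $V_{\mathbb R}=V\otimes\mathbb R$. Then $X$ is a torus bundle over $B\times N$. It is a closed aspherical manifold of dimension $n=d^2+4d+5$.

We regard $\varphi,\chi,\psi,\rho$ as homomorphisms on $\pi$. The stabiliser in $G$ of $x\in\pi$ is $G_x=\{(g,x^{-1}gx):g\in\pi\}$. Since $V$ is normal in $\pi$,
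$$G_x\cap(\pi\times V)=\{(v,\rho(x)v):v\in V\}.\tag{7}$$

### 5.2 The topological complexity is large

**Proposition 5.1.** $\mathrm{TC}(X)\ge2d^2$.

*Proof.* Consider the subgroup $H=(V\rtimes\beta)\times V$ of $G$.

*Step 1: a nonzero K-theory class on $BH$.* The space
$$BH=(V_{\mathbb R}\times V_{\mathbb R}\times\widetilde B)/H$$
is a torus bundle $p:BH\to B$ with a zero section $s$. The normal bundle of $s$ is $\nu=\xi^{\oplus d^2}\oplus\mathbb R^{d^2}$, and the vertical tangent bundle is $p^*\nu$. Since $d$ is even, $\nu$ has a complex structure.

Thus there are Gysin maps $s_!$ and $p_!$ in K-theory, and $p_!s_!=\mathrm{id}$ because $ps=\mathrm{id}$. Put $u=s_!(1)$. By (6),
$$p^*\alpha\cdot u=s_!(\alpha)\ne0.\tag{8}$$
The class $u$ is pulled back from a reduced class on the Thom space of $\nu$, which is $(2d^2-1)$-connected. So $u$ pulls back to zero on every complex of dimension less than $2d^2$.

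Suppose now that $\mathrm{TC}(X)=k<2d^2$, and write $J=J_k$. By (2), the bundle $r:J_{hH}\to BH$ has a section. We will show that $r^*(p^*\alpha\cdot u)=0$, contradicting (8).

*Step 2: a subcomplex on which $\alpha$ vanishes.* Define
$$\theta:J\to\mathbb R^d,\qquad\theta\Big(\sum_jt_jx_j\Big)=\sum_jt_j\rho(x_j).$$
For $(g,g')\in H$ we have $\theta((g,g')y)=\chi(g)\theta(y)$. So $\theta$ defines a section of the pullback of $\xi^{\oplus d}$ to $J_{hH}$.

Let $J'\subset J$ consist of those simplices for which there is a coordinate $i$ such that $\rho_i(x)$ has the same value at all vertices $x$. This is an $H$-invariant subcomplex, and $\theta$ is nowhere zero on it. By (6), $r^*p^*\alpha$ vanishes on $J'_{hH}$.

*Step 3: the remaining cells are free.* Suppose that an element of $H$ preserves a simplex not in $J'$. The action preserves the join factors, so the element fixes every vertex $x$ of the simplex. By (7), it has the form $(v,v')\in V\times V$, with $v'=\rho(x)v$ for each such $x$. In each coordinate $i$ both signs occur among the $\rho_i(x)$. Hence $v_i=-v_i$ for all $i$, and the element is trivial.

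It follows that $J_{hH}$ is built from $J'_{hH}$ by attaching copies of $EH\times\Delta^j$ along $EH\times\partial\Delta^j$, with $j\le k$. Since $EH$ is contractible, the pair $(J_{hH},J'_{hH})$ is homotopy equivalent to a CW pair $(Z,Z')$ with $Z=Z'\cup Z^{(k)}$.

The class $r^*p^*\alpha$ vanishes on $Z'$, and $r^*u$ vanishes on $Z^{(k)}$. So their product comes from $K^0(Z,Z'\cup Z^{(k)})=0$. This is the required contradiction. ∎

### 5.3 The height of the canonical class is small

Put $\ell=d^2+15d+17$. Let $G$ act on $S^3\subset\mathbb C^2$ by $(g,g')z=\chi(g)\chi(g')z$. We take $EG=\widetilde X\times\widetilde X$, where $\widetilde X=V_{\mathbb R}\times U$.

**Lemma 5.2.** *The bundle $(S^3)_{hG}\to BG$ induces an injection on cohomology with arbitrary local coefficients.*

*Proof.* Let $\eta$ be the complex line bundle over $BG$ with holonomy $(g,g')\mapsto\varphi(g)\varphi(g')\in\mu_4$. Then $4c_1(\eta)=0$. Our bundle is the unit sphere bundle of $\eta^2\oplus\eta^2$. It is oriented, and its integral Euler class is
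$$(2c_1(\eta))^2=4c_1(\eta)^2=0.$$
The Gysin sequence with local coefficients gives the result. ∎

**Lemma 5.3.** *There is a $G$-map $EG\times S^3\to J_\ell$.*

*Proof.* We factor the map through a $G$-complex $Y$ of dimension at most $\ell$.

*Step 1: a building block.* Let $\Gamma=\mathbb Z^d\rtimes\{\pm1\}$ act on $W=\mathbb R^d$ by $(v,\varepsilon)w=\varepsilon w+v$. The cubical structure with vertex set $(\frac12\mathbb Z)^d$ makes $W$ a $\Gamma$-CW complex.

For $t=\pm1$ define
$$\delta_t:W\times W\to W,\qquad\delta_t(w,w')=w-tw'.$$
This map preserves skeleta, since it is a product of $d$ skeleton-preserving maps $\mathbb R^2\to\mathbb R$. Let $D$ be the double mapping cylinder obtained from $W\times W\times[-1,1]$ by collapsing each end $t=\pm1$ onto a copy of $W$ by $\delta_t$.

The group $\Gamma\times\Gamma$ acts on $D$ by
$$\big((v,\varepsilon),(v',\varepsilon')\big)[w,w',t]=[\varepsilon w+v,\ \varepsilon'w'+v',\ \varepsilon\varepsilon't].$$
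This is well defined on the ends. It sends the point $y=w-tw'$ of the end $t$ to the point $\varepsilon y+v-\varepsilon\varepsilon'tv'$ of the end $\varepsilon\varepsilon't$.

After subdividing $[-1,1]$ at $0$, the space $D$ is a $(\Gamma\times\Gamma)$-CW complex with the following properties.

* Cells with $t=\pm1$ have dimension at most $d$. Their stabiliser in $\mathbb Z^d\times\mathbb Z^d$ is $\{(v,tv):v\in\mathbb Z^d\}$.
* Cells with $|t|<1$ have dimension at most $2d+1$. Their stabiliser in $\mathbb Z^d\times\mathbb Z^d$ is trivial.

*Step 2: the complex $Y$.* For each $i$ there is a homomorphism $\pi=V\rtimes\Lambda\to\Gamma$ given by $(v,x)\mapsto(v_i,\rho_i(x))$. Let $G$ act on the $i$-th factor of $D^d$ through the square of this homomorphism.

Let $D'\subset D^d$ be the invariant subcomplex on which at most seven of the cylinder coordinates $t_1,\dots,t_d$ lie in $(-1,1)$. Put $Y=U\times U\times D'$. Then
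$$\dim Y\le2(4d+5)+d^2+7(d+1)=\ell.$$

*Step 3: a $G$-map $Y\to J_\ell$.* Let $y\in Y$ have cylinder coordinates $t_1,\dots,t_d$. Since $\Lambda\times\Lambda$ acts freely on $U\times U$, the stabiliser $G_y$ lies in $V\times V$.

Since $\rho$ is surjective, we can choose $x\in\pi$ with $\rho_i(x)=t_i$ whenever $|t_i|=1$. By Step 1 and (7), $G_y$ fixes $x$. So the fixed set $(J_\ell)^{G_y}$ is a join of $\ell+1$ nonempty discrete sets, and it is $(\ell-1)$-connected. As $\dim Y\le\ell$, a $G$-map $Y\to J_\ell$ can be built by induction over the skeleta, one orbit of cells at a time.

*Step 4: a $G$-map $EG\times S^3\to Y$.* Let $C$ be the $7$-skeleton of the cube $[-1,1]^d$. It is $6$-connected. The group $\pi_1N\times\pi_1N\times\{\pm1\}$ acts on $C$, with $(s,s',\varepsilon)$ acting as coordinatewise multiplication by $\varepsilon\psi(s)\psi(s')$.

The same group acts freely on the $7$-dimensional complex $\widetilde N\times\widetilde N\times S^3$, with $\{\pm1\}$ acting antipodally on $S^3$. Hence there is an equivariant map $\widetilde N\times\widetilde N\times S^3\to C$. Composing it with the projection gives a map $\tau:U\times U\times S^3\to C$ such that
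$$\tau\big((g,g')\cdot(q,q',z)\big)=\rho(g)\rho(g')\,\tau(q,q',z)\qquad\text{for all }(g,g')\in G.$$

Write $V_{\mathbb R}=W^d$. The formula
$$\big((w,q),(w',q'),z\big)\longmapsto\Big(q,\ q',\ \big([w_i,w'_i,\tau_i(q,q',z)]\big)_{i=1}^d\Big)$$
defines a $G$-map from $EG\times S^3$ to $U\times U\times D^d$. It takes values in $Y$ because $\tau$ takes values in $C$. Composing with the map of Step 3 proves the lemma. ∎

*Proof of Theorem C.* By Lemma 5.3 and (V2), the class $\mathfrak v^{\ell+1}$ pulls back to zero on $(S^3)_{hG}$. By Lemma 5.2, $\mathfrak v^{\ell+1}=0$. Together with Proposition 5.1, this gives
$$\mathrm{ht}(\mathfrak v)\le\ell=n+11d+12,\qquad\mathrm{TC}(X)\ge2d^2=2n-8d-10.$$
Since $n=(d+2)^2+1$, we have $\sqrt n>d+2$, and the stated inequalities follow. Finally, $2d^2>d^2+15d+17$ for $d\ge18$. ∎
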